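\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\begin{document}

\title[A fourth-order dispersive system]
{A short proof of local well-posedness\\
for a fourth-order nonlinear dispersive system\\
on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits a theorem of Onodera on local well-posedness in
$H^m(\RR)$, $m\geqslant 4$, for fourth-order dispersive systems whose
nonlinearity contains second derivatives and nonlocal terms.
We give a self-contained proof by a single contraction argument in $H^2$,
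in which the nonlinearity is differentiated only once.
The required smoothing estimate comes from one elementary integral, and higher
regularity comes from translation invariance.
No gauge transformation, parabolic regularization or Bona-Smith approximation
is used. The proof also gives existence and smooth dependence on the data for
every integer $m\geqslant 2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}
We are concerned with the initial value problem
\begin{align}
\left(\p_t-iM_a\p_x^4-M_b\p_x^3-iM_{\lambda}\p_x^2\right)Q&=F(Q),
\label{eq:pde}\\
Q(0,x)&=Q_0(x)
\label{eq:data}
\end{align}
for a $\CC^n$-valued function $Q={}^t(Q_1,\ldots,Q_n)$ of $(t,x)\in\RR\times\RR$.
The matrices $M_a=\diag(a_j)$, $M_b=\diag(b_j)$ and
$M_\lambda=\diag(\lambda_j)$ are real and constant, and no $a_j$ vanishes.
The $j$-th component of the right hand side is
\begin{align*}
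F_j(Q)&=F_j^1(Q,\p_x^2Q)+F_j^2(Q,\p_xQ)\\
&\quad+\sum_{r=1}^n\left(\int_{-\infty}^xF_{j,r}^{3,A}(Q,\p_xQ)(t,y)\,dy\right)
F_{j,r}^{3,B}(Q).
\end{align*}
Here $F_j^1$, $F_j^2$, $F_{j,r}^{3,A}$, $F_{j,r}^{3,B}$ are polynomials in
their arguments and the complex conjugates of these. We assume that, for some
$c>0$, some integer $K\geqslant0$, all $j,r$ and all $u,v,w\in\CC^n$,
\begin{enumerate}
\item[(F1)] $|F_j^1(u,w)|\leqslant c|u|^2|w|$,
\item[(F2)] $|F_j^2(u,v)|\leqslant c\sum_{k,\ell=0}^K|u|^{1+k}|v|^{\ell}$,
\item[(F3)] $|F_{j,r}^{3,A}(u,v)|\leqslant c\sum_{k=0}^K(|u|^{2+k}+|v|^{2+k})$
and $|F_{j,r}^{3,B}(u)|\leqslant c\sum_{k=0}^K|u|^{1+k}$.
\end{enumerate}

This class of systems was introduced by Onodera \cite{O}, who showed that
\eqref{eq:pde}-\eqref{eq:data} is time-locally well-posed in $H^m(\RR;\CC^n)$
for all integers $m\geqslant4$. Our purpose is to give a much shorter proof of
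that theorem in its full generality. We use only textbook facts:
Plancherel's theorem, the inequalities of H\"older, Minkowski, Hausdorff-Young
and Sobolev, duality of Lebesgue spaces, the contraction principle and the
inverse function theorem.

Section~\ref{section:background} recalls where the system comes from.
Section~\ref{section:results} contains the theorem and a comparison with
earlier work, and Section~\ref{section:idea} describes the method.
The proof consists of a linear estimate (Section~\ref{section:linear}),
a nonlinear estimate (Section~\ref{section:nonlinear}) and a fixed point
argument (Section~\ref{section:proof}).

\section*{Notation}
Throughout the estimates $0<T\leqslant1$, and constants $C,C_0,C_1$ depend only
on the system \eqref{eq:pde}. In particular they do not depend on $T$.
We write $H^k$ for both $H^k(\RR;\CC)$ and $H^k(\RR;\CC^n)$, and
$(\cdot,\cdot)$ for the inner product of $L^2$. Recall that $H^1$ and $H^2$
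are algebras embedded in $L^2\cap L^\infty$.
All spaces are regarded as real vector spaces, and ``smooth'' means
$C^\infty$ in the sense of Fr\'echet.

For a space $E$ of functions of $x$ we abbreviate $C([0,T];E)$ to $C_TE$
and $L^q(0,T;E)$ to $L^q_TE$. When the time norm is taken first we write
\[
\|u\|_{L^p_xL^q_T}=\bigl\|\,\|u(\cdot,x)\|_{L^q(0,T)}\bigr\|_{L^p(\RR_x)}.
\]
A subscript $t$ or $\tau$ in place of $T$ indicates a norm over the whole line.
Minkowski's inequality gives
\begin{equation}
\|u\|_{L^6_xL^2_t}\leqslant\|u\|_{L^2_tL^6_x},\qquad
\|u\|_{L^2_tL^{6/5}_x}\leqslant\|u\|_{L^{6/5}_xL^2_t}.
\label{eq:mink}
\end{equation}
With $D_x=-i\p_x$ and $p_j(\xi)=a_j\xi^4-b_j\xi^3-\lambda_j\xi^2$, we set
\[
S(t)=\diag\bigl(e^{itp_1(D_x)},\ldots,e^{itp_n(D_x)}\bigr),\qquad
\I G(t)=\int_0^tS(t-s)G(s)\,ds.
\]
The group $S(t)$ is unitary on every $H^k$.

A solution on an interval $J\ni0$ is a function $Q\in C(J;H^2)$ which
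satisfies \eqref{eq:data}, and \eqref{eq:pde} in the sense of distributions.
The map $F:H^2\to L^2$ is continuous (see Section~\ref{section:nonlinear}).
Hence every solution lies in $C^1(J;H^{-2})$, and the problem is equivalent to
\begin{equation}
Q=S(t)Q_0+\I F(Q).
\label{eq:duhamel}
\end{equation}

\section{Background of \eqref{eq:pde}}
\label{section:background}
Scalar equations of the form \eqref{eq:pde} without nonlocal terms model
vortex filaments \cite{FM} and Heisenberg spin chains \cite{LPD}.
A version with $n$ components describes ultrashort pulses in optical fibers
\cite{WZY}. The nonlocal terms come from geometry. They appear when a
fourth-order dispersive flow of curves in a K\"ahler manifold, such as the
generalized bi-Schr\"odinger flow of Ding and Wang \cite{DW}, is written in a
moving frame \cite{Ohas}. We refer to \cite[Section~2]{O} for the explicit
equations.

\section{Main theorem}
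\label{section:results}
The result to be proved is \cite[Theorem~3.1]{O}:
\begin{theorem}
\label{theorem:lwp}
Assume \textup{(F1)-(F3)}. Let $m\geqslant4$ be an integer and
$Q_0\in H^m(\RR;\CC^n)$.
\begin{enumerate}
\item[(i)] \textup{(Existence and uniqueness.)}
For some $T=T(\|Q_0\|_{H^4})>0$, the problem \eqref{eq:pde}-\eqref{eq:data}
has exactly one solution $Q$ in $C([-T,T];H^m)$.
\item[(ii)] \textup{(Continuous dependence.)}
Given $T'\in(0,T)$ and $\eta>0$, there is $\delta>0$ with the following
property. If $\widetilde Q_0\in H^m$ and $\|Q_0-\widetilde Q_0\|_{H^m}<\delta$,
then the solution $\widetilde Q$ with data $\widetilde Q_0$ exists on
$[-T',T']$ and $\|Q-\widetilde Q\|_{C([-T',T'];H^m)}<\eta$.
\end{enumerate}
\end{theorem}
We compare our proof with the literature.

First, the only earlier proof of Theorem~\ref{theorem:lwp} that we know is
the one in \cite{O}. It adds a parabolic term to the equation and regularizes
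the data in the manner of Bona and Smith \cite{BS}. A gauge transformation
modeled on \cite{CO} is then used in energy estimates for the approximate
solutions in $H^m$, and for their differences in $H^1$ and in $H^m$. Further
estimates of this kind give uniqueness and continuous dependence.
Here Propositions~\ref{prop:linear} and~\ref{prop:nonlinear} replace all of
these steps. Our argument is specific to the line, whereas the energy method
also works on the torus under structural conditions \cite{Otorus}.

Second, the proof yields more at no extra cost. The time $T$ can be chosen to
depend only on $\|Q_0\|_{H^2}$, solutions exist in $H^m$ for every integer
$m\geqslant2$, and they depend smoothly on the data
(Proposition~\ref{prop:flow}). That a fuller use of the smoothing effect might
lower the regularity was suggested in \cite[Section~1]{O}.

Third, the general scheme is not new. Contraction in a space built from a
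smoothing norm and a maximal function norm is the method of Kenig, Ponce and
Vega \cite{KPV1,KPV2}. It was applied to single fourth-order equations by Hao,
Hsiao and Wang \cite{HHW}. The closest work is that of Hirayama, Ikeda and
Tanaka \cite{HIT}. For a single equation whose nonlinearity is a polynomial in
the derivatives up to second order, with all terms at least cubic, they prove
local well-posedness in $H^s$ for $s\geqslant5/2$, and for $s\geqslant1/2$ if
each term carries at most two derivatives. They use a decomposition of the
Duhamel term and bilinear Strichartz estimates. Their theorems do not include
systems, nonlocal terms, or quadratic terms such as $Q_1\p_xQ_1$. For a
quadratic derivative nonlinearity treated by local smoothing, see
\cite[Appendix~A]{KO}.

Two further ideas are borrowed. Deriving smoothing estimates from resolvent
bounds by a Fourier transform in time goes back to Kato \cite{Kato}, and is
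also used in \cite{KPV2}. Our linear estimates are non-endpoint versions of
such known estimates. Deducing higher regularity from the equivariance of a
smooth solution map is the ``no loss, no gain'' argument of Ebin and Marsden
\cite{EM}; see Bruveris \cite{Br} for a general form. What we add is a choice of
spaces in which these ideas cover all of (F1)-(F3) and every estimate has a
direct proof of a few lines.

\section{Idea of the proof of Theorem~\ref{theorem:lwp}}
\label{section:idea}
We solve \eqref{eq:duhamel} in the Banach space $X_T$ of all $u\in C_TH^2$ for
which
\[
\|u\|_{X_T}=\|u\|_{C_TH^2}+\|\p_x^3u\|_{L^6_xL^2_T}+\|u\|_{L^3_xL^\infty_T}
\]
is finite. The nonlinearity is placed in the space $Y_T$ of all $G\in C_TL^2$
for which
\[
\|G\|_{Y_T}=\|G\|_{C_TL^2}
+\inf_{\p_xG=g+h}\left(\|g\|_{L^{6/5}_xL^2_T}+\|h\|_{C_TH^1}\right)
\]
is finite.

A fourth-order Duhamel integral can gain three derivatives, but
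\eqref{eq:pde} loses only two. The pair of exponents $(6/5,6)$ gives exactly
two, together with a positive power of $T$, so the data need not be small.
The worst term of $\p_xF(Q)$ has size $|Q|^2|\p_x^3Q|$. It belongs to
$L^{6/5}_xL^2_T$ because $\frac13+\frac13+\frac16=\frac56$.

Working in $H^2$, below the regularity of the theorem, has a second advantage.
Every solution in $C_TH^4$ automatically belongs to $X_T$, so uniqueness needs
no new estimate. Nor is any estimate in $H^m$ needed. Since the solution map
$\Psi$ is smooth and commutes with translations, we have
$\p_x\Psi(Q_0)=D\Psi(Q_0)[\p_xQ_0]$, and similarly for higher derivatives.

\section{Estimate for the linear problem}
\label{section:linear}
In this section we prove the following:
\begin{proposition}
\label{prop:linear}
For $f\in H^2$ and $G\in Y_T$, the function $S(t)f+\I G$ belongs to $X_T$ and
\begin{equation}
\|S(t)f+\I G\|_{X_T}\leqslant C_0\left(\|f\|_{H^2}+T^{1/6}\|G\|_{Y_T}\right).
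\label{eq:linear}
\end{equation}
Moreover, every $u\in C_TH^2\cap C^1([0,T];H^{-2})$ satisfies
\begin{equation}
\|u\|_{L^3_xL^\infty_T}\leqslant
C\left(\|u\|_{C_TH^2}+\|\p_tu\|_{L^1_TH^{-2}}\right).
\label{eq:max}
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Since $S(t)$ is diagonal, we may take $n=1$ and write $p=p_1$.

\medskip\noindent
\underline{Smoothing for the Duhamel integral:}\\
We claim that for $g\in L^{6/5}_xL^2_T$,
\begin{align}
\|\p_x^2\I g\|_{L^6_xL^2_T}&\leqslant CT^{1/3}\|g\|_{L^{6/5}_xL^2_T},
\label{eq:s1}\\
\|\p_x\I g\|_{C_TL^2}&\leqslant CT^{1/6}\|g\|_{L^{6/5}_xL^2_T}.
\label{eq:s2}
\end{align}
By \eqref{eq:mink} and $L^{6/5}\subset H^{-1}$, the operator $\I$ is continuous
from $L^{6/5}_xL^2_T$ to $C_TH^{-1}$. By density we may therefore assume
$g\in C_0^\infty((0,T)\times\RR)$. Extend $g$ by zero, and put
\[
v=e^{-t/T}\I g,\qquad w=e^{-t/T}g\qquad(t\in\RR).
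\]
The function $\I g$ is smooth and vanishes for $t\leqslant0$, and the Schwartz
seminorms in $x$ of each $\p_t^k\I g$ grow at most polynomially in $t$.
Thus $v$ and $w$ are Schwartz functions on $\RR^2$, and
$(\p_t+T^{-1}-ip(D_x))v=w$. Denoting the unitary Fourier transform in $t$ by a
tilde, we obtain
\[
\p_x^2\tilde v(\tau,\cdot)=\sigma_\tau(D_x)\tilde w(\tau,\cdot),\qquad
\sigma_\tau(\xi)=\frac{-\xi^2}{T^{-1}+i(\tau-p(\xi))}.
\]
Outside a fixed bounded interval we have $|\xi|^3\leqslant C|p'(\xi)|$, and $p$
takes each value at most four times. The substitution $\eta=p(\xi)-\tau$
therefore gives, uniformly in $\tau$,
\[
\int_\RR|\sigma_\tau(\xi)|^{3/2}d\xi
\leqslant CT^{3/2}+C\int_\RR\frac{d\eta}{(T^{-2}+\eta^2)^{3/4}}
\leqslant CT^{1/2}.
\]
By the inequalities of Hausdorff-Young and H\"older, every Schwartz function
$\phi$ of $x$ then satisfies
\[
\|\sigma_\tau(D_x)\phi\|_{L^6}\leqslant C\|\sigma_\tau\hat\phi\|_{L^{6/5}}
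\leqslant C\|\sigma_\tau\|_{L^{3/2}}\|\hat\phi\|_{L^6}
\leqslant CT^{1/3}\|\phi\|_{L^{6/5}}.
\]
Together with Plancherel's theorem in $t$ and \eqref{eq:mink}, this yields
\begin{align*}
\|\p_x^2v\|_{L^6_xL^2_t}
&=\|\p_x^2\tilde v\|_{L^6_xL^2_\tau}
\leqslant\|\p_x^2\tilde v\|_{L^2_\tau L^6_x}
\leqslant CT^{1/3}\|\tilde w\|_{L^2_\tau L^{6/5}_x}\\
&\leqslant CT^{1/3}\|\tilde w\|_{L^{6/5}_xL^2_\tau}
=CT^{1/3}\|w\|_{L^{6/5}_xL^2_t}.
\end{align*}
As $e^{-1}\leqslant e^{-t/T}\leqslant1$ on $[0,T]$, we get \eqref{eq:s1}.
For $0\leqslant t\leqslant T$, the $L^2$ energy identity for $\p_x\I g$ reads
\[
\|\p_x\I g(t)\|_{L^2}^2=-2\Re\int_0^t(g,\p_x^2\I g)\,ds
\leqslant2\|g\|_{L^{6/5}_xL^2_T}\|\p_x^2\I g\|_{L^6_xL^2_T},
\]
so \eqref{eq:s2} follows from \eqref{eq:s1}.

\medskip\noindent
\underline{Smoothing for the free solution:}\\
For $\phi\in L^2$ and $g\in C_0^\infty((0,T)\times\RR)$, unitarity gives
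\[
\int_0^T(S(t)\phi,\p_xg(t))\,dt=(S(T)\phi,\p_x\I g(T)).
\]
By \eqref{eq:s2} and duality,
$\|\p_xS(t)\phi\|_{L^6_xL^2_T}\leqslant C\|\phi\|_{L^2}$.
For $\psi\in C_TL^2$ we write
$\I\psi(t)=\int_0^T\mathbf 1_{\{s<t\}}S(t)S(-s)\psi(s)\,ds$ and apply
Minkowski's inequality in $s$. It follows that $z=S(t)\phi+\I\psi$ satisfies
\begin{equation}
\|z\|_{C_TL^2}+\|\p_xz\|_{L^6_xL^2_T}
\leqslant C\left(\|\phi\|_{L^2}+T\|\psi\|_{C_TL^2}\right).
\label{eq:s3}
\end{equation}

\medskip\noindent
\underline{Proof of \eqref{eq:max}:}\\
Let $A=\|u\|_{C_TH^2}+\|\p_tu\|_{L^1_TH^{-2}}$. Write
$u=\sum_{k\geqslant0}u_k$, where $u_k$ is obtained by restricting the spatial
Fourier transform of $u$ to $2^k\leqslant1+|\xi|<2^{k+1}$. Then
\begin{gather*}
\|u_k\|_{C_TL^2}\leqslant C4^{-k}A,\qquad
\|\p_tu_k\|_{L^1_TL^2}\leqslant C4^kA,\\
\sup_{t,x}|u_k|\leqslant C\|u_k\|_{C_TH^1}\leqslant C2^{-k}A.
\end{gather*}
Integrating
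$\sup_t|u_k|^2\leqslant|u_k(0,x)|^2+2\int_0^T|u_k||\p_tu_k|\,dt$
in $x$ and using the first two bounds, we find
$\|u_k\|_{L^2_xL^\infty_T}^2\leqslant CA^2$. The third bound now gives
$\|u_k\|_{L^3_xL^\infty_T}\leqslant C2^{-k/3}A$, and we sum over $k$.

\medskip\noindent
\underline{Proof of \eqref{eq:linear}:}\\
Let $u=S(t)f+\I G$ and $B=\|f\|_{H^2}+T^{1/6}\|G\|_{Y_T}$.
By unitarity, $\|u\|_{C_TL^2}\leqslant B$. If $\p_xG=g+h$, then
\[
\p_x^2u=\p_x\I g+\left(S(t)\p_x^2f+\I\p_xh\right).
\]
Apply \eqref{eq:s1} and \eqref{eq:s2} to the first term and \eqref{eq:s3} to
the second, and take the infimum over $g,h$. This shows
$\|u\|_{C_TH^2}+\|\p_x^3u\|_{L^6_xL^2_T}\leqslant CB$.
Finally, $\p_tu=ip(D_x)u+G$ belongs to $C_TH^{-2}$ and
$\|\p_tu\|_{L^1_TH^{-2}}\leqslant CB$. Thus \eqref{eq:max} bounds the
remaining part of the norm.
\end{proof}

\section{Estimate for the nonlinear terms}
\label{section:nonlinear}
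In this section we show that $F$ is a bounded polynomial from $X_T$ to $Y_T$.
\begin{proposition}
\label{prop:nonlinear}
The map $F:X_T\to Y_T$ is smooth and $F(0)=0$. There is an integer $d_0$,
depending only on $F$, such that
\begin{equation}
\|DF(Q)\|_{X_T\to Y_T}\leqslant C_1(1+\|Q\|_{X_T})^{d_0}.
\label{eq:nonlinear}
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}]
Scaling $u$ and $w$ separately in (F1) shows that every monomial of $F_j^1$
has degree two in $(u,\bar u)$ and degree one in $(w,\bar w)$.
By (F2), $F_j^2(0,v)=0$, so every monomial of $F_j^2$ contains a component of
$u$ or $\bar u$. By (F3), the monomials of $F_{j,r}^{3,A}$ have degree at least
two and those of $F_{j,r}^{3,B}$ have degree at least one.
Hence $F_j(Q)$ is a finite linear combination of expressions
$N(q_1,\ldots,q_d)$ of the three types
\begin{align}
N&=q_1q_2\,\p_x^2q_3,\tag{I}\\
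N&=q_1\prod_{\ell=2}^d\p_x^{\alpha_\ell}q_\ell\qquad(d\geqslant1),\tag{II}\\
N&=\left(\int_{-\infty}^x\prod_{\ell=1}^k\p_x^{\alpha_\ell}q_\ell\,dy\right)
\prod_{\ell=k+1}^dq_\ell\qquad(2\leqslant k<d),\tag{III}
\end{align}
where $\alpha_\ell\in\{0,1\}$ and each $q_\ell$ is a component of $Q$ or
$\overline Q$. Each $N$ is multilinear, and it is bounded from $(H^2)^d$ to
$L^2$ by $H^1\subset L^\infty$ and the Schwarz inequality. In particular
$F:H^2\to L^2$ is continuous.

By multilinearity, the proposition follows once we show
$\|N\|_{Y_T}\leqslant C$ for arbitrary scalar functions $q_\ell$ with
$\|q_\ell\|_{X_T}\leqslant1$. We already know $\|N\|_{C_TL^2}\leqslant C$, so it
remains to split $\p_xN=g+h$. We shall use H\"older's inequality in the form
\begin{equation}
\|q_\ell\,r\|_{L^{6/5}_xL^2_T}
\leqslant\|q_\ell\|_{L^3_xL^\infty_T}\|r\|_{L^2_xL^2_T}
\leqslant\|r\|_{C_TL^2}.
\label{eq:holder}
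\end{equation}

\medskip\noindent
\underline{Type (I):}
Take $h=0$ and
\[
g=q_1q_2\,\p_x^3q_3+q_1(\p_xq_2\,\p_x^2q_3)+q_2(\p_xq_1\,\p_x^2q_3).
\]
The products in parentheses are bounded in $C_TL^2$, so \eqref{eq:holder}
applies to the last two terms. For the first,
\begin{equation}
\|q_1q_2\,\p_x^3q_3\|_{L^{6/5}_xL^2_T}
\leqslant\|q_1\|_{L^3_xL^\infty_T}\|q_2\|_{L^3_xL^\infty_T}
\|\p_x^3q_3\|_{L^6_xL^2_T}\leqslant1.
\label{eq:worst}
\end{equation}

\medskip\noindent
\underline{Type (II):}
If $d=1$, take $g=0$ and $h=\p_xq_1$. Otherwise $N=q_1r$ with
$\|r\|_{C_TH^1}\leqslant C$. Take $g=q_1\p_xr$, which is bounded by
\eqref{eq:holder}, and $h=r\,\p_xq_1$, which is bounded in the algebra $C_TH^1$.

\medskip\noindent
\underline{Type (III):}
Write $N=\Phi r$, where $\Phi$ is the integral. Its integrand is a product of
at least two factors bounded in $C_TH^1$, so it is bounded in both $C_TL^1$ and
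$C_TH^1$. Therefore
\[
\|\Phi\|_{C_TL^\infty}+\|\p_x\Phi\|_{C_TH^1}+\|r\|_{C_TH^2}\leqslant C.
\]
In particular $\Phi$ and $\p_x\Phi$ are bounded in $C_TL^\infty$, so
multiplication by $\Phi$ is bounded on $C_TH^1$. We may thus take $g=0$ and
$h=r\,\p_x\Phi+\Phi\,\p_xr$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:lwp}}
\label{section:proof}
We first construct the solution map on the open ball
$B_R=\{f\in H^2:\|f\|_{H^2}<R\}$.
\begin{proposition}
\label{prop:flow}
For every $R>0$ there is $T\in(0,1]$ such that
\eqref{eq:pde}-\eqref{eq:data} has exactly one solution $\Psi(Q_0)$ in $X_T$
for each $Q_0\in B_R$. For every integer $m\geqslant2$, $\Psi$ is a smooth map
from the open subset $B_R\cap H^m$ of $H^m$ to $C_TH^m$.
The same holds for every smaller $T>0$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:flow}]
For $\rho>0$ choose $T_\rho\in(0,1]$ with
$C_0C_1T_\rho^{1/6}(1+\rho)^{d_0}\leqslant1/2$.
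By \eqref{eq:linear} and \eqref{eq:nonlinear},
\begin{equation}
\|D(\I F)(Q)\|_{X_T\to X_T}\leqslant\tfrac12
\quad\text{if }T\leqslant T_\rho\text{ and }\|Q\|_{X_T}\leqslant\rho.
\label{eq:half}
\end{equation}

\medskip\noindent
\underline{Local existence:}\\
Let $\rho=2C_0R$, $T\leqslant T_\rho$ and $Q_0\in B_R$. On the closed ball of
radius $\rho$ in $X_T$, the map $Q\mapsto S(t)Q_0+\I F(Q)$ has Lipschitz
constant at most $1/2$, and its values have norm at most $C_0R+\rho/2=\rho$.
It therefore has a unique fixed point $\Psi(Q_0)$ in this ball, and
\begin{equation}
\|\Psi(Q_0)-\Psi(\widetilde Q_0)\|_{X_T}
\leqslant2C_0\|Q_0-\widetilde Q_0\|_{H^2}
\qquad(Q_0,\widetilde Q_0\in B_R).
\label{eq:lip}
\end{equation}

\medskip\noindent
\underline{Uniqueness in $X_T$:}\\
Let $Q,\widetilde Q\in X_T$ be solutions with the same data and with norms at
most $\rho'$. Put $T_*=\min\{T,T_{\rho'}\}$. Restriction to a subinterval does
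not increase the norms, so \eqref{eq:duhamel} and \eqref{eq:half} give
$\|Q-\widetilde Q\|_{X_{T_*}}\leqslant\frac12\|Q-\widetilde Q\|_{X_{T_*}}$.
Thus $Q=\widetilde Q$ on $[0,T_*]$. The equation is autonomous, and finitely
many repetitions cover $[0,T]$.

\medskip\noindent
\underline{Smooth dependence in $H^2$:}\\
The map $\Theta(Q)=Q-\I F(Q)$ is smooth on $X_T$. By \eqref{eq:half} its
derivative at $\Psi(Q_0)$ is invertible, so it has a smooth local inverse there.
We have $\Theta(\Psi(f))=S(t)f$ for $f\in B_R$, and $\Psi$ is continuous by
\eqref{eq:lip}. Near $Q_0$, the map $\Psi$ is therefore the composition of this
local inverse with the bounded linear map $f\mapsto S(t)f$.
Hence $\Psi:B_R\to X_T\subset C_TH^2$ is smooth.

\medskip\noindent
\underline{Regularity and smooth dependence in $H^m$:}\\
Let $\theta_yf(x)=f(x+y)$. The translation $\theta_y$ preserves the norms of
$H^2$ and $X_T$ and commutes with $S(t)$. It also commutes with $F$, because
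the integrals in $F$ start from $-\infty$. By uniqueness,
\begin{equation}
\theta_y\Psi(f)=\Psi(\theta_yf)\qquad(f\in B_R,\ y\in\RR).
\label{eq:equiv}
\end{equation}
Let $f\in B_R\cap H^m$. The curve $y\mapsto\theta_yf$ is of class $C^{m-2}$ in
$H^2$, with $k$-th derivative $\theta_y\p_x^kf$. So the right hand side of
\eqref{eq:equiv} is a $C^{m-2}$ curve in $C_TH^2$. For
$1\leqslant k\leqslant m-2$ we differentiate \eqref{eq:equiv} $k$ times at
$y=0$, the left hand side in the sense of distributions and the right hand side
by the chain rule. The result is
\[
\p_x^k\Psi(f)=\sum_{\ell=1}^k\ 
\sum_{\substack{k_1+\cdots+k_\ell=k\\k_1,\ldots,k_\ell\geqslant1}}
c_{k_1,\ldots,k_\ell}\,
D^\ell\Psi(f)\bigl[\p_x^{k_1}f,\ldots,\p_x^{k_\ell}f\bigr]
\]
with combinatorial constants $c_{k_1,\ldots,k_\ell}$.
Each $\p_x^{k_i}:H^m\to H^2$ is bounded and linear, and
$\Psi:B_R\to C_TH^2$ is smooth. Hence $f\mapsto\p_x^k\Psi(f)$ is a smooth map
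from $B_R\cap H^m$ to $C_TH^2$ for every $k\in\{0,\ldots,m-2\}$.
This means that $\Psi$ maps $B_R\cap H^m$ smoothly into $C_TH^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lwp}]
The substitution $t\mapsto-t$ changes the signs of $M_a$, $M_b$, $M_\lambda$ and
$F$, which preserves all the assumptions. It is therefore enough to work on
$[0,T]$. One then takes the smaller of the two existence times, and the two
halves together satisfy \eqref{eq:duhamel} on $[-T,T]$.

Apply Proposition~\ref{prop:flow} with $R=\|Q_0\|_{H^4}+1$. It gives
$T=T(\|Q_0\|_{H^4})>0$ and a solution $\Psi(Q_0)\in C_TH^m$.
Let $Q\in C_TH^4$ be any solution with data $Q_0$. Then
$Q\in L^3_xL^\infty_T$ by \eqref{eq:max}, while \eqref{eq:mink} and
$H^1\subset L^6$ give
\[
\|\p_x^3Q\|_{L^6_xL^2_T}\leqslant\|\p_x^3Q\|_{L^2_TL^6}
\leqslant C\|Q\|_{C_TH^4}.
\]
Thus $Q\in X_T$, and so $Q=\Psi(Q_0)$. This proves (i).
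The set $B_R\cap H^m$ is a neighborhood of $Q_0$ in $H^m$, and $\Psi$ is
continuous from it to $C_TH^m$. This proves (ii), even with $T'=T$.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:lwp} also holds for $m=3$, with $T=T(\|Q_0\|_{H^2})$.
Take $R=\|Q_0\|_{H^2}+1$ above. It remains only to see that any solution
$Q\in C_TH^3$ lies in $X_T$. By \eqref{eq:max}, $Q\in L^3_xL^\infty_T$.
In Section~\ref{section:nonlinear} the $L^6_xL^2_T$ norm enters only through
\eqref{eq:worst}, and we may now use \eqref{eq:holder} with
$r=q_2\p_x^3q_3\in C_TL^2$ instead. Hence $F(Q)\in Y_T$, and $Q\in X_T$ by
\eqref{eq:duhamel} and \eqref{eq:linear}.
For $m=2$ we claim uniqueness only in $X_T$.
\end{remark}

\end{document}
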